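\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{{\underline 1}}
\newcommand{\zero}{{\underline 0}}
\newcommand{\ut}{{\underline t}}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\Fin}{\operatorname{Fin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\title{Infinite Fibres and Poincar\'e Series of\\ Completely Symmetric Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgado has proved that a completely symmetric good semigroup
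$S\subset\Z^r_{\ge0}$ can be recovered from its Poincar\'e series and the numbers
$\xi_{ij}$ of maximal elements of its two-dimensional projections, and from the
series alone when $r\le3$. We give a short, self-contained proof of this theorem
and of the conductor and projection formulae on which it rests, under the original
hypotheses. The argument starts from a direct consequence of the definition of
symmetry: if $S$ and one of its projections are symmetric, the elements with
infinite fibre form a translate of that projection. The generation theorem for good
semigroups is not needed.
\end{abstract}

\section*{Introduction}

The orders of the functions along the $r$ branches of a reduced curve singularity
form a semigroup $S\subset\Z^r_{\ge0}$. This semigroup is symmetric exactly when
the curve is Gorenstein \cite{Kunz,D88,CDK}. Its basic properties serve as axioms
for the larger class of \emph{good semigroups} \cite{BDF}, where arguments have to
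be made without a ring.

To a good semigroup one attaches a Poincar\'e series $P_S(\ut)$. For a plane curve
with several branches this is the Alexander polynomial of the link \cite{CDG}. It
then obeys the formula of Torres \cite{Torres} when a branch is deleted, and it
determines $S$ by a theorem of Yamamoto \cite{Yamamoto}.

The guiding question of Delgado's paper \cite{Delgado} is when $P_S$ determines an
abstract good semigroup. His answer concerns \emph{completely symmetric}
semigroups, for which every coordinate projection $S_J$ is symmetric. Let $S^j$ be
the projection which omits the index $j$, let $c_i$ be the conductor of
$S_{\{i\}}$, and let $\xi_{ij}$ count the maximal elements of $S_{\{i,j\}}$. He
shows that the conductor $\delta$ and the series of such a semigroup satisfy
\[
\delta_i=c_i+\sum_{j\ne i}\xi_{ij},\qquad\qquad
P_S\big|_{t_j=1}=\Big(1-\prod_{i\ne j}t_i^{\xi_{ij}}\Big)P_{S^j}
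\]
(Theorems 4.3 and 4.21 and Corollary 4.22 of \cite{Delgado}). From this he deduces
the main theorem: \emph{a completely symmetric semigroup is determined by $P_S$ and
the numbers $\xi_{ij}$, and by $P_S$ alone if $r\le3$} (Theorem 5.2 and
Corollary 5.7 there). Our purpose is to prove all these statements more simply.

\medskip

The proof in \cite{Delgado}, the only one we know, begins with the generation
theorem of \cite{D88}, which is used to turn symmetry into a duality for the
colength function. The conductor is found by computing its colength in $r$ ways and
solving a linear system, and the fibres of the projections are described
afterwards. The projection formula takes two more applications of the duality, as
in Moyano-Fern\'andez's treatment of curves \cite{Moyano}. Finally $S$ is rebuilt
downwards from its conductor with the help of simplicial complexes.

We begin with the fibres instead. At a point whose coordinates outside $J$ are
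large, the condition which defines the symmetry of $S$ reduces to the one for
$S_J$, up to a shift. Hence the elements of $S_J$ with infinite fibre form a
translate $\eta+S_J$ (Lemma~\ref{lem:key}). One implication of this lemma occurs in
\cite{Delgado}, after the conductor formula, as Step~4 in the proof of
Proposition~4.5. What is new here is the observation that this computation is
reversible, that it needs no knowledge of the conductor, and that it implies both
formulae. The projection formula becomes a telescoping sum whose end terms come
from $S^j$ and $\eta+S^j$. The conductor formula holds because $\eta_i$ is the
least $i$-th coordinate of an element with large $j$-th coordinate, a number which
only depends on $S_{\{i,j\}}$. To recover $S$ we then use the recursion behind the
inversion formula known for curves \cite{Moyano,GN}. In this way the generation
theorem, the duality, the linear system and the complexes all drop out of the proof
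of the main theorem.

\medskip

Sections~\ref{sec:good} and \ref{sec:series} contain the definitions and the usual
expression for the coefficients of $P_S$. In Section~\ref{sec:sym} we prove the
lemma on fibres, the projection formula (Theorem~\ref{thm:proj}) and the conductor
formula (Theorem~\ref{thm:cond}). The main theorem is proved in
Section~\ref{sec:rec} (Theorem~\ref{thm:main}). Theorem~4.3 of \cite{Delgado} also
includes a converse to the conductor formula. The main theorem does not depend on
it, and we prove it separately in Section~\ref{sec:conv}. The results of
\cite{Delgado} on Alexander duality and on realization by plane curves are not
treated. References are given for attribution only; no proof below relies on them.

\section{Good semigroups}\label{sec:good}

Put $\N=\Z_{\ge0}$ and $I=\{1,\dots,r\}$, $r\ge1$. Vectors in $\Z^r$ are compared
coordinatewise, $\alpha\wedge\beta$ is their coordinatewise minimum, and
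$|\alpha|=\sum_i\alpha_i$. We write $\e_i$ for the standard basis vectors,
$\e_X=\sum_{i\in X}\e_i$ and $\e=\e_I$. The vector $\alpha_J$ consists of the
coordinates of $\alpha$ indexed by $J\subset I$, and
$\alpha^j=\alpha_{I\setminus\{j\}}$. Coordinates keep their labels under
projection.

\begin{definition}
A submonoid $S\subset\N^r$ is a (local) \emph{good semigroup} if:
\begin{itemize}
\item[P1)] $\delta+\N^r\subset S$ for some $\delta\in\N^r$;
\item[P2)] $S$ is closed under $\wedge$;
\item[P3)] for $\alpha,\beta\in S$ with $\alpha_i=\beta_i$ there is $\gamma\in S$
with $\gamma\ge\alpha\wedge\beta$, $\gamma_i>\alpha_i$, and
$\gamma_k=\min(\alpha_k,\beta_k)$ whenever $\alpha_k\ne\beta_k$;
\item[P4)] $\zero$ is the only element of $S$ having a zero coordinate.
\end{itemize}
\end{definition}

From now on $S$ is a good semigroup. By P2 the vectors $\delta$ allowed in P1 are
closed under $\wedge$. The least one is the \emph{conductor} $\delta=\delta(S)$,
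and we put $\tau=\tau(S)=\delta-\e$. For $J\ne\emptyset$ the projection
$S_J=\{\sigma_J:\sigma\in S\}$ is again good, as one sees by lifting its elements,
and $\delta(S_J)\le\delta_J$. We abbreviate $S_i=S_{\{i\}}$,
$S^j=S_{I\setminus\{j\}}$ and $c_i=\delta(S_i)$.

\begin{notations}
For $\alpha\in\Z^r$ and $i\in I$ let
\begin{align*}
\tD_i(\alpha)&=\{\sigma\in S:\ \sigma_i=\alpha_i,\ \sigma\ge\alpha\},\\
\Delta_i(\alpha)&=\{\sigma\in S:\ \sigma_i=\alpha_i,\ \sigma_k>\alpha_k
\text{ for }k\ne i\},
\end{align*}
and $\Delta(\alpha)=\bigcup_i\Delta_i(\alpha)$. When an object is computed in a
semigroup other than $S$, that semigroup is added to the notation. The minimum of
$r$ elements, one from each $\tD_i(\alpha)$, is $\alpha$. So P2 gives
\begin{equation}\label{eq:member}
\alpha\in S\iff\tD_i(\alpha)\ne\emptyset\ \text{ for all }i\in I .
\end{equation}
An element of $S_J$ has \emph{infinite fibre} if it lifts to some $\sigma\in S$
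with $\sigma_k\ge\delta_k$ for all $k\notin J$. The other elements of $S_J$ form
the set $\Fin(S_J)$, and $\kappa_i=\#\Fin(S_i)$.
\end{notations}

\begin{definition}
For $r\ge2$, an element $\alpha\in S$ is \emph{maximal} if
$\Delta(\alpha)=\emptyset$. For $i\ne j$, $\xi_{ij}$ denotes the number of maximal
elements of $S_{\{i,j\}}$.
\end{definition}

If $\alpha_i\ge\delta_i$ then $\Delta_i(\alpha)\neq\emptyset$, so maximal elements
are $\le\tau$. By P4, $\zero$ is maximal. Thus $1\le\xi_{ij}<\infty$.

\begin{remark}\label{rem:count}
If a numerical semigroup $\Gamma$ has $g$ gaps and $m\in\N$, then $m+\Gamma$ omits
exactly $m+g$ elements of $\N$. In particular
$\#\big(\Gamma\setminus(m+\Gamma)\big)=m$ for $m\in\Gamma$.
\end{remark}

\section{The Poincar\'e series}\label{sec:series}

The facts in this section are known; see \cite[Section~2]{Delgado} and, for curves,
\cite[Section~3]{GN}. For $\alpha\in\Z^r$ put $\ell(\alpha,i)=1$ if
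$\tD_i(\alpha)\ne\emptyset$, and $\ell(\alpha,i)=0$ otherwise.

\begin{lemma}\label{lem:square}
For $i\ne j$ one has
$\ell(\alpha,i)-\ell(\alpha+\e_j,i)=\ell(\alpha,j)-\ell(\alpha+\e_i,j)$.
If $r=2$, this number is $1$ when $\alpha$ is a maximal element and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $B=\tD_i(\alpha)\cap\tD_j(\alpha)$. Then
$\tD_i(\alpha)=B\cup\tD_i(\alpha+\e_j)$, and likewise with $i,j$ exchanged. If
$B=\emptyset$, both differences vanish. If $\sigma\in B$, then
$\ell(\alpha,i)=\ell(\alpha,j)=1$. In this case P3, applied at the index $i$ to
$\sigma$ and an element of $\tD_i(\alpha+\e_j)$, produces an element of
$\tD_j(\alpha+\e_i)$. The same works in the other direction, so these two sets are
both empty or both nonempty. For $r=2$ they are $\Delta_i(\alpha)$ and
$\Delta_j(\alpha)$, while $B=\{\alpha\}\cap S$.
\end{proof}

The lemma says that the increments $\ell(\alpha,i)$ are compatible around each unit
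square. Hence there is a unique function $\ell:\Z^r\to\Z$, the \emph{colength},
with $\ell(\zero)=0$ and $\ell(\alpha+\e_i)-\ell(\alpha)=\ell(\alpha,i)$. Since
every $\sigma\in S$ has $\sigma_j\ge0$, for $r\ge2$ and $i\neq j$ we have
\begin{equation}\label{eq:boundary}
\ell(\alpha,i)=\ell_{S^j}(\alpha^j,i)\quad\text{and}\quad
\ell(\alpha)=\ell_{S^j}(\alpha^j)\qquad\text{if }\alpha_j=0 .
\end{equation}

\begin{definition}
Write $\ut^\alpha=t_1^{\alpha_1}\cdots t_r^{\alpha_r}$. The \emph{Poincar\'e
series} of $S$ is
\[
P_S=\frac{P'_S}{\ut^{\e}-1},\qquad\text{where}\quad
P'_S=\prod_{k\in I}(t_k-1)\sum_{\alpha\in\Z^r}
\big(\ell(\alpha+\e)-\ell(\alpha)\big)\,\ut^\alpha .
\]
The next proof shows that $P'_S\in\Z[[\ut]]$, and the quotient is taken in that
ring.
\end{definition}

\begin{proposition}\label{prop:coef}
For all $\alpha\in\Z^r$ and $i\in I$, the coefficient of $\ut^\alpha$ in $P_S$ is
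\begin{equation}\label{eq:coef}
p(\alpha)=-\sum_{Y\subset I}(-1)^{\#Y}\ell(\alpha+\e_Y)
=\sum_{X\subset I\setminus\{i\}}(-1)^{\#X}\ell(\alpha+\e_X,i).
\end{equation}
In particular $P_S=\sum_{s\in S}t^s$ if $r=1$, and $P_S(1,1)=\xi_{12}$ if $r=2$.
\end{proposition}

\begin{proof}
Pairing $Y=X$ with $Y=X\cup\{i\}$ shows that the two expressions agree. The first
is the coefficient of $\ut^\alpha$ in
$Q=-\prod_k(1-t_k^{-1})\sum_\beta\ell(\beta)\ut^\beta$. The second vanishes if
$\alpha_i<0$, and $i$ is arbitrary, so $Q\in\Z[[\ut]]$. Now
\[
P'_S=(\ut^{-\e}-1)\prod_k(t_k-1)\sum_\beta\ell(\beta)\ut^\beta=(\ut^\e-1)\,Q ,
\]
whence $P_S=Q$. For $r=1$ we get $p(\alpha)=\ell(\alpha,1)$, and for $r=2$ we get
the difference computed in Lemma~\ref{lem:square}.
\end{proof}

\section{Symmetry and projections}\label{sec:sym}

\begin{definition}
The semigroup $S$ is \emph{symmetric} if
\[
\alpha\in S\iff\Delta(\tau-\alpha)=\emptyset\qquad\text{for all }\alpha\in\Z^r .
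\]
It is \emph{completely symmetric} if $S_J$ is symmetric for every nonempty
$J\subset I$.
\end{definition}

For $r=1$ this is the classical condition $a\in S\iff c_1-1-a\notin S$.

\subsection{Infinite fibres}

\begin{lemma}\label{lem:key}
Let $\emptyset\ne J\subsetneq I$, suppose that $S$ and $S_J$ are symmetric, and put
$\eta=\delta_J-\delta(S_J)$. Then, for any integers $a_k\ge\delta_k$ $(k\notin J)$,
\begin{equation}\label{eq:key}
\{\sigma_J:\ \sigma\in S,\ \sigma_k\ge a_k\text{ for all }k\notin J\}=\eta+S_J .
\end{equation}
\end{lemma}

\begin{proof}
Take any $\alpha\in\Z^r$ with $\alpha_k\ge a_k$ for all $k\notin J$. The
coordinates of $\beta=\tau-\alpha$ outside $J$ are negative. As $S\subset\N^r$, the
set $\Delta_k(\beta)$ is empty for $k\notin J$, and for $i\in J$ the set
$\Delta_i(\beta)$ is the whole preimage in $S$ of $\Delta_i^{S_J}(\beta_J)$. Since
$\beta_J=\tau(S_J)-(\alpha_J-\eta)$, the two symmetries give
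\[
\alpha\in S\iff\Delta(\beta)=\emptyset\iff\Delta^{S_J}(\beta_J)=\emptyset
\iff\alpha_J-\eta\in S_J . \qedhere
\]
\end{proof}

Taking $a_k=\delta_k$, and using Remark~\ref{rem:count} for the last assertion, we
obtain:

\begin{corollary}\label{cor:apery}
Under the same hypotheses, $\eta$ belongs to $S_J$ and is its least element with
infinite fibre, and $\Fin(S_J)$ is the Ap\'ery set $S_J\setminus(\eta+S_J)$. If
$J=\{i\}$, then $\kappa_i=\delta_i-c_i$.
\end{corollary}

\begin{remark}
For curves, Lemma~\ref{lem:key} reflects a standard fact of linkage \cite{PS}. On a
Gorenstein curve, the functions which vanish on all the branches outside $J$ form a
canonical module of the union of the branches in $J$. This module is free of rank
one if that union is Gorenstein too. For good semigroups with $r=2$, related
results on infinite fibres can be found in \cite[Section~4]{DGM}.
\end{remark}

\subsection{Projection formula}

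\begin{theorem}\label{thm:proj}
Let $r\ge2$ and $j\in I$. Suppose that $S$ and $S^j$ are symmetric, and put
$\eta=\delta^j-\delta(S^j)$. Then $P_S$ has degree less than $\delta_j$ in $t_j$,
and
\[
P_S\big|_{t_j=1}=\Big(1-\prod_{i\ne j}t_i^{\eta_i}\Big)P_{S^j}.
\]
The series $P'_S$ and $P'_{S^j}$ are related by the same identity.
\end{theorem}

\begin{proof}
Fix $i\ne j$, and write points of $\Z^r$ as $(\beta,a)$, where $a$ is the $j$-th
coordinate. By \eqref{eq:coef}, $p(\beta,a)=q_a(\beta)-q_{a+1}(\beta)$, where
\[
q_a(\beta)=\sum_{X\subset I\setminus\{i,j\}}(-1)^{\#X}\,
\ell\big((\beta+\e_X,a),i\big).
\]
By definition, $\ell((\beta,a),i)=1$ means that the set
$\{\sigma^j:\sigma\in S,\ \sigma_j\ge a\}$ contains some $\gamma\ge\beta$ with
$\gamma_i=\beta_i$. This set is $S^j$ for $a=0$, and it is $\eta+S^j$ for
$a\ge\delta_j$ by Lemma~\ref{lem:key}. So \eqref{eq:coef} for $S^j$ gives
\[
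q_0(\beta)=p_{S^j}(\beta),\qquad
q_a(\beta)=p_{S^j}(\beta-\eta)\quad(a\ge\delta_j).
\]
Therefore $p(\beta,a)=0$ for $a\ge\delta_j$, and
$\sum_{a\ge0}p(\beta,a)=p_{S^j}(\beta)-p_{S^j}(\beta-\eta)$, as required. For $P'$,
multiply by $\prod_{k\ne j}t_k-1$.
\end{proof}

\subsection{The conductor of a completely symmetric semigroup}

\begin{theorem}\label{thm:cond}
Let $S$ be completely symmetric, $r\ge2$. For $i\in J\subsetneq I$,
\[
\delta_i-\delta(S_J)_i=\sum_{j\notin J}\xi_{ij}.
\]
In particular $\delta_i-c_i=\sum_{j\ne i}\xi_{ij}=\kappa_i$.
\end{theorem}

\begin{proof}
The projections of $S$ are completely symmetric and inherit the numbers $\xi_{ij}$.
We may thus delete the indices one at a time, and it suffices to treat
$J=I\setminus\{j\}$. Put $T=S_{\{i,j\}}$ and
\[
m=\min\{\sigma_i:\sigma\in S,\ \sigma_j\ge\delta_j\}
 =\min\{\sigma_i:\sigma\in T,\ \sigma_j\ge\delta_j\}.
\]
Lemma~\ref{lem:key} for $S$ and $S^j$ gives $m=\delta_i-\delta(S^j)_i$. As
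$\delta_j\ge\delta(T)_j$, the same lemma for $T$ and $S_i$ gives
$m=\delta(T)_i-c_i$. Since $m\in S_i$, Theorem~\ref{thm:proj} for $T$ reads
\[
P_T\big|_{t_j=1}=(1-t_i^m)\sum_{s\in S_i}t_i^s
=\sum_{s\in S_i\setminus(m+S_i)}t_i^s .
\]
At $t_i=1$ this is $\xi_{ij}=m$, by Proposition~\ref{prop:coef} and
Remark~\ref{rem:count}. The value of $\kappa_i$ comes from
Corollary~\ref{cor:apery}.
\end{proof}

Thus, for completely symmetric $S$, the vector $\eta$ of Corollary~\ref{cor:apery}
has coordinates $\sum_{j\notin J}\xi_{ij}$; this is
\cite[Proposition~4.5]{Delgado}. Also, Theorem~\ref{thm:proj} shows that $P_S$ is a
polynomial when $r\ge2$, and that
\begin{equation}\label{eq:torres}
P_S\big|_{t_j=1}=\Big(1-\prod_{i\ne j}t_i^{\xi_{ij}}\Big)P_{S^j}
\qquad\text{for every }j\in I .
\end{equation}

\section{Recovering the semigroup}\label{sec:rec}

\begin{theorem}\label{thm:main}
A completely symmetric semigroup $S\subset\N^r$ is determined by $P_S$ and the
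numbers $\xi_{ij}$. If $r\le3$, it is determined by $P_S$ alone.
\end{theorem}

\begin{proof}
We prove the first assertion by induction on $r$. For $r=1$ we have
$P_S=\sum_{s\in S}t^s$. Let $r\ge2$. The binomial in \eqref{eq:torres} is nonzero,
because $\xi_{ij}\ge1$. So the data determine each $P_{S^j}$ and, by induction,
each $S^j$. By \eqref{eq:boundary} we then know $\ell$ at all points of $\N^r$ with
a zero coordinate. Any other point of $\N^r$ is $\alpha+\e$ with $\alpha\in\N^r$,
and \eqref{eq:coef} expresses $\ell(\alpha+\e)$ through $p(\alpha)$ and values of
$\ell$ at points of $\N^r$ with smaller coordinate sum. Hence $\ell$ is determined
on $\N^r$. By \eqref{eq:member},
\[
S=\{\alpha\in\N^r:\ \ell(\alpha+\e_i)>\ell(\alpha)\text{ for all }i\in I\}.
\]

It remains to read the $\xi_{ij}$ from $P_S$ when $r=2,3$. For $r=2$,
$\xi_{12}=P_S(1,1)$. For $r=3$ let $\{i,j,k\}=I$. Differentiating \eqref{eq:torres}
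with respect to $t_i$ at $t_i=t_k=1$ gives
\[
M_i:=-\frac{\partial P_S}{\partial t_i}(1,1,1)=\xi_{ij}\,P_{S^j}(1,1)
=\xi_{ij}\,\xi_{ik},
\]
so that $\xi_{ij}=\sqrt{M_iM_j/M_k}$.
\end{proof}

\begin{remark}
For curves, the recursion for $\ell$ is solved in closed form in
\cite[Section~4]{Moyano} and \cite[Section~3]{GN}. The use of the products $M_i$
comes from \cite[Theorem~5.5]{Delgado}. That paper asks whether $P_S$ determines
the $\xi_{ij}$ also for $r\ge4$; we do not settle this question.
\end{remark}

\section{The converse of the conductor formula}\label{sec:conv}

We finish with the remaining implication of \cite[Theorem~4.3]{Delgado}. As in that
paper, it is obtained by computing $\ell(\delta)$. Thanks to Lemma~\ref{lem:key},
only the easy direction of the usual length criterion for symmetry is needed (see
\cite{D88,CDK} and \cite[Proposition~3.3]{Delgado}).

\begin{lemma}\label{lem:length}
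A good semigroup with $2\ell(\delta)=|\delta|$ is symmetric.
\end{lemma}

\begin{proof}
We first check that $\Delta(\tau)=\emptyset$. Suppose $\sigma\in\Delta_i(\tau)$.
Then $\sigma+\e_i\ge\delta$ lies in $S$. Applying P3 to $\sigma$ and $\sigma+\e_i$
at an index $k\ne i$ gives an element of $\Delta_i(\tau)$ which is
$\ge\sigma+\e_k$. Repeating this, we can make all the $\sigma_k$, $k\ne i$, as
large as we like. Every $\alpha\ge\delta-\e_i$ with $\alpha_i=\tau_i$ is then of
the form $\sigma\wedge(\alpha+\e_i)$ and lies in $S$. So
$\delta-\e_i+\N^r\subset S$, contrary to the minimality of $\delta$.

It follows that $\tD_i(\alpha)$ and
$\Delta_i(\tau-\alpha)=\tD_i(\delta-\alpha-\e_i)$ are never both nonempty, since
their sum is contained in $\Delta_i(\tau)$. Thus the function
$F(\alpha)=|\alpha|-\ell(\alpha)+\ell(\delta-\alpha)$ on $\Z^r$ satisfies
\[
F(\alpha+\e_i)-F(\alpha)=1-\ell(\alpha,i)-\ell(\delta-\alpha-\e_i,i)\ge0 .
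\]
For $n\ge0$ we have $\ell(-n\e)=0$ and $\ell(\delta+n\e)=\ell(\delta)+rn$, so
\[
F(-n\e)=\ell(\delta)=|\delta|-\ell(\delta)=F(\delta+n\e).
\]
Hence $F$ is constant. This means that, for all $\alpha$ and $i$, exactly one of
$\tD_i(\alpha)$ and $\Delta_i(\tau-\alpha)$ is nonempty. Now apply
\eqref{eq:member}.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $r\ge2$ and suppose that $S_J$ is symmetric for all
$\emptyset\ne J\subsetneq I$. Then $S$ is symmetric if and only if
$\delta_i-c_i=\sum_{j\ne i}\xi_{ij}=\kappa_i$ for every $i\in I$.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:cond}. Assume the equalities, and put
\[
E_i=\{\sigma_i:\ \sigma\in S,\ \sigma_k\ge\delta_k\text{ for all }k<i\}.
\]
Go from $\zero$ to $\delta$ by raising the first coordinate, then the second, and
so on. The step in the direction $i$ from
$(\delta_1,\dots,\delta_{i-1},a,0,\dots,0)$ increases $\ell$ exactly when
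$a\in E_i$. As $E_i$ contains all integers $\ge\delta_i$, we get
$|\delta|-\ell(\delta)=\sum_i\#(\N\setminus E_i)$. We claim that
\[
\#(\N\setminus E_i)=\frac{c_i}2+\sum_{k<i}\xi_{ik}.
\]
Being symmetric, $S_i$ has $c_i/2$ gaps. For $i=1$ we have $E_1=S_1$. For $i=r$ we
have $E_r=S_r\setminus\Fin(S_r)$, and the claim is the hypothesis on $\kappa_r$.
For $1<i<r$ the semigroup $S_{\{1,\dots,i\}}$ is completely symmetric, so
Lemma~\ref{lem:key} and Theorem~\ref{thm:cond} give
$E_i=\sum_{k<i}\xi_{ik}+S_i$, and Remark~\ref{rem:count} applies. Adding over $i$,
\[
|\delta|-\ell(\delta)=\frac12\sum_i\Big(c_i+\sum_{j\ne i}\xi_{ij}\Big)
=\frac{|\delta|}2 ,
\]
and $S$ is symmetric by Lemma~\ref{lem:length}.
\end{proof}

\end{document}
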